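\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\dY}{\sfd_{\Y}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\CBB}{{\sf CBB}}
\newcommand{\pE}{{\rm(E)}}
\newcommand{\pW}{{\rm(W)}}
\newcommand{\pEl}{{\rm(E$_{\rm loc}$)}}
\newcommand{\pWl}{{\rm(W$_{\rm loc}$)}}

\begin{document}
\title{Kirszbraun-type extension preserving local constants}
\author{Claude}
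\date{Autonomous unpublished manuscript}
\begin{abstract}
Di Marino, Gigli and Pratelli showed that real valued Lipschitz functions can be extended keeping their asymptotic Lipschitz constants, with an arbitrarily small loss in the global one. We prove that the same holds for maps between two metric spaces as soon as extension with arbitrarily small loss is possible at all. Under a weighted form of this assumption the slope can be kept as well. The weighted form holds for Hilbert spaces, for injective targets, and for maps from nonnegatively curved spaces to $\CAT(0)$ spaces, and without it the statement about slopes can fail. For normed targets we prove, with no assumption on the spaces, that a single extension minimises the asymptotic Lipschitz constant at all points of the original domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\X,\sfd)$ and $(\Y,\dY)$ be metric spaces, $C\subset\X$ a non-empty set and $g:C\to\Y$ an $L$-Lipschitz map. An $L$-Lipschitz extension of $g$ to $\X$ exists if $\Y=\R$ (McShane \cite{McS}), if $\X$ and $\Y$ are Hilbert spaces (Kirszbraun \cite{Kir}, Valentine \cite{Val}), and more generally if $\X$ has nonnegative curvature and $\Y$ is a complete $\CAT(0)$ space (Lang--Schroeder \cite{LS}). We ask whether the extension can also be as good as $g$ near each point $x\in C$. This is measured by the \emph{asymptotic Lipschitz constant} and by the \emph{slope},
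\[
\lip_a(g,x):=\inf_{r>0}\Lip(g,C\cap B_r(x)),\qquad
\lip(g,x):=\limsup_{C\ni y\to x}\frac{\dY(g(x),g(y))}{\sfd(x,y)}.
\]
For $\Y=\R$, the \emph{ascending} and \emph{descending slopes} $\lip^\pm(g,x)$ are defined like the slope, with numerator $(g(y)-g(x))^\pm$. All these quantities are $0$ at isolated points, and none of them can decrease when $g$ is extended.

For $\Y=\R$, Di Marino, Gigli and Pratelli \cite[Theorem 1.1]{DGP} constructed an $(L+\ep)$-Lipschitz extension preserving $\lip_a$ on $C$, and asked about the slope. De Ponti and Somaglia \cite{DS} answered the question, treating each of $\lip$, $\lip^+$ and $\lip^-$ by a separate formula. A version of the result of \cite{DGP} for locally Lipschitz functions is in \cite[Theorem 2.3]{APS}. These results rest on variants of McShane's infimum, and so on the order of $\R$. For maps into Euclidean $\R^m$, applying them to each coordinate controls the constants only up to a factor $\sqrt m$.

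To state our results, write $N_\delta(A):=\{x\in\X:\sfd(x,A)<\delta\}$. Given $A\subset \X$ and a function $s:A\to[0,\ell]$, we call $h:A\to\Y$ \emph{$s$-Lipschitz} if
\[
\dY(h(x),h(y))\le s(x)\,\sfd(x,y)\qquad\forall x,y\in A,
\]
and we denote by $s^\ell$ the function equal to $s$ on $A$ and to $\ell$ on $\X\setminus A$.

\begin{defn}
The pair $(\X,\Y)$ has property \pE, respectively \pW, if for every non-empty $A\subset\X$, $\ell\ge0$ and $\eta>0$:
\begin{itemize}
\item[\pE] every $\ell$-Lipschitz map $A\to\Y$ has an $(\ell+\eta)$-Lipschitz extension to $\X$;
\item[\pW] for every $s:A\to[0,\ell]$, every $s$-Lipschitz map $A\to\Y$ has an $(s^\ell+\eta)$-Lipschitz extension to $\X$.
\end{itemize}
It has the weaker property \pEl, respectively \pWl, if for all $M,\eta>0$ there is $\delta=\delta(M,\eta)>0$ such that, whenever $\ell\le M$, these extensions exist on $N_\delta(A)$.
\end{defn}

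\begin{thm}\label{thm:main}
Let $\X,\Y$ be metric spaces, $C\subset\X$, and $g:C\to\Y$ a map having an $L$-Lipschitz extension $F:\X\to\Y$. Let $\ep>0$.
\begin{itemize}
\item[(i)] If \pEl\ holds, there is an $(L+\ep)$-Lipschitz map $f:\X\to\Y$, equal to $g$ on $C$ and to $F$ outside $N_\ep(C)$, such that
\[
\lip_a(f,x)=\lip_a(g,x)\qquad\forall x\in C.
\]
\item[(ii)] If \pWl\ holds, one can require in addition that $\lip(f,x)=\lip(g,x)$ for all $x\in C$.
\item[(iii)] If $\Y=\R$, a single such $f$ preserves $\lip_a$, $\lip$, $\lip^+$ and $\lip^-$ at all points of $C$.
\end{itemize}
In particular, \pE\ is necessary and sufficient for every Lipschitz map from a subset of $\X$ to $\Y$ to have extensions that preserve $\lip_a$ and increase the Lipschitz constant arbitrarily little.
\end{thm}

The classical pairs satisfy the stronger assumption. Below, a $\CBB(\kappa)$ space is a complete length space of curvature $\ge\kappa$ in the sense of Alexandrov, of any dimension.

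\begin{thm}\label{thm:pairs}
Property \pW\ holds if $\X$ is arbitrary and $\Y$ is an injective metric space. It also holds if $\X$ is $\CBB(0)$ and $\Y$ is complete and $\CAT(0)$, in particular if $\X$ and $\Y$ are Hilbert spaces. In these cases, therefore, every $L$-Lipschitz map $g:C\to\Y$ has an $(L+\ep)$-Lipschitz extension preserving both $\lip_a$ and $\lip$ on $C$.

Property \pWl\ holds if $\X$ is $\CBB(\kappa)$ and $\Y$ is complete and $\CAT(\kappa')$, for any $\kappa,\kappa'\in\R$.
\end{thm}

For normed targets we can also handle pairs for which extension has a definite cost. For $U\subset\X$ open, let $e_U$ be the infimum of the Lipschitz constants of the maps $U\to\Y$ that agree with $g$ on $C\cap U$. For $x\in C$ put $e(g,x):=\inf_{U\ni x}e_U$. Every extension $f$ of $g$ satisfies $\lip_a(f,x)\ge e(g,x)$.

\begin{thm}\label{thm:normed}
Let $\X$ be a metric space, $\Y$ a normed space, $C\subset \X$, $g:C\to\Y$ and $\ep>0$.
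\begin{itemize}
\item[(i)] If $g$ has an $L$-Lipschitz extension to $\X$, then it has an $(L+\ep)$-Lipschitz extension $f$ with $\lip_a(f,x)=e(g,x)$ for all $x\in C$.
\item[(ii)] Let $g$ be $L$-Lipschitz, and let $K\ge1$ be such that, for all $\ell$, every $\ell$-Lipschitz map from a subset of $C$ to $\Y$ has a $K\ell$-Lipschitz extension to $\X$. Then $g$ has a $(KL+\ep)$-Lipschitz extension $f$ with $\lip_a(f,\cdot)\le K\,\lip_a(g,\cdot)$ on $C$. It also has a $(48KL+\ep)$-Lipschitz extension $\tilde f$ with
\[
\lip_a(\tilde f,\cdot)\le48K\,\lip_a(g,\cdot)\quad\text{and}\quad\lip(\tilde f,\cdot)\le48K\,\lip(g,\cdot)\qquad\text{on }C.
\]
\end{itemize}
\end{thm}

Finally, the different assumptions for $\lip_a$ and $\lip$ in Theorem \ref{thm:main} reflect a real difference.

\begin{thm}\label{thm:sharp}
{\rm(i)} There are a compact geodesic space $\Y$, a compact set $C\subset\R$ and a Lipschitz map $g:C\to\Y$ such that $(\R,\Y)$ has \pE, but no extension of $g$ to $\R$ preserves the slope on $C$.

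{\rm(ii)} Let $\X$ be a normed space and $\Y$ a dual Banach space. All Lipschitz maps from subsets of $\X$ to $\Y$ have slope-preserving extensions if and only if \pW\ holds.
\end{thm}

Some remarks are in order.
\begin{itemize}
\item[a)] One cannot take $\ep=0$, as observed in \cite{DGP}: consider the identity on $\{0,1\}\subset[0,1]$.
\item[b)] Under \pE, boundedness and bounded support can be kept, as in \cite{DGP,DS}. Let $L>0$, $o\in\Y$, $B:=\{g\ne o\}$, and let $R>0$ satisfy $\dY(g,o)\le LR$. Extending $g$ by $o$ outside $N_R(B)$ gives an $L$-Lipschitz map with the same local constants on $C$. Any Lipschitz extension of this map is bounded and equals $o$ outside $N_R(B)$.
\item[c)] By the last part of Theorem \ref{thm:pairs}, Theorem \ref{thm:main} applies to the extensions given by \cite{LS} for every curvature bound. By \cite{LN}, Theorem \ref{thm:normed}(ii) applies to every Banach space $\Y$ when $C$ is doubling. We do not claim that the factor $48$ is optimal.
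\item[d)] In place of a formula, we correct $F$ infinitely many times, in thinner and thinner neighbourhoods of $C$. Unlike the proof in \cite{DGP}, ours uses the Axiom of Choice. Several ingredients are borrowed. The treatment of a cover by decreasing multiplicity in Lemma \ref{lem:thin} is a standard device of dimension theory, associated with Ostrand. Lemma \ref{lem:balls} adds weights to the usual barycentric proof of Kirszbraun's theorem (see \cite{LS,AKP}). The use of $\log\cosh$ is suggested by \cite{FH}. Section \ref{sec:normed} uses logarithmic cut-offs and an average over a radius in the spirit of \cite{LN}; local extensions are also averaged in \cite{APS}.
\end{itemize}

\section{Proof of the main theorem}\label{sec:main}

We prove the three statements together. In each of the cases (i), (ii), (iii) we define a function $q$ on $\Y\times\Y$ and a class of functions $\gamma:U\times U\to[0,\ell]$, called \emph{gauges of height $\ell$} on the set $U\subset\X$:
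\begin{itemize}
\item[(i)] $q=\dY$ and $\gamma\equiv\ell$;
\item[(ii)] $q=\dY$ and $\gamma(x,y)=s(x)$;
\item[(iii)] $q(u,v)=(v-u)^+$ and $\gamma(x,y)=a(x)\wedge b(y)$.
\end{itemize}
Here $s,a,b:U\to[0,\ell]$ are arbitrary functions \emph{equal to $\ell$ on $U\setminus C$}. In all cases $q$ satisfies the triangle inequality and $\dY(u,v)=q(u,v)\vee q(v,u)$. A map $h:A\to\Y$ \emph{obeys} $\gamma$ if
\[
q(h(x),h(y))\le\gamma(x,y)\,\sfd(x,y)\qquad\forall x,y\in A\cap U.
\]
Under the respective assumptions of Theorem \ref{thm:main}, gauges have three properties.
\begin{itemize}
\item[(G1)] They include the nonnegative constants and are stable under restriction, finite minima and addition of nonnegative constants. The heights change accordingly.
\item[(G2)] We have $\gamma(x',y')\le\gamma(x,y)$, provided that $x'=x$ if $x\in C$ and $y'=y$ if $y\in C$.
\item[(G3)] For all $M,\eta>0$ there is $\delta>0$ such that, if $\gamma$ is a gauge on $U$ of height at most $M$, $C\cap U\subset A\subset U$ and $h:A\to\Y$ obeys $\gamma$, then $h$ has an extension to $U\cap N_\delta(A)$ obeying $\gamma+\eta$.
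\end{itemize}
The first two are immediate. In cases (i) and (ii), (G3) follows from \pEl\ and \pWl, because $U\setminus A$ does not meet $C$. In case (iii), for $A\neq\emptyset$ put $u(y):=\inf_{x\in A}\{h(x)+a(x)\sfd(x,y)\}$. For $x,z\in A$ and $y\in U$ we have
\[
h(z)-h(x)\le(a(x)\wedge b(z))\,\sfd(x,z)\le a(x)\sfd(x,y)+b(z)\sfd(y,z),
\]
so that $h(z)-b(z)\sfd(y,z)\le u(y)\le h(x)+a(x)\sfd(x,y)$. Hence $u$ is an $\ell$-Lipschitz extension of $h$, and it obeys $\gamma$ since $a=b=\ell$ on $U\setminus A$.

A \emph{system} is a family $\cS=(U_i,\gamma_i)_{i\in I}$, with $\gamma_i$ a gauge on $U_i\subset\X$, such that the heights are bounded, some $U_i$ equals $\X$, and the \emph{multiplicity} $\sup_x\#\{i:x\in U_i\}$ is finite. A map obeys $\cS$ if it obeys every $\gamma_i$. For $t\ge0$ we put
\[
U^t:=\{x\in U:\sfd(x,\X\setminus U)\ge t\},\qquad\cS[t]:=(U_i^t,\gamma_i+t)_{i\in I},
\]
with $\X^t=\X$. If $x\in U^{t+t'}$, then $B_{t'}(x)\subset U^t$. Hence $U^{t+t'}\subset(U^t)^{t'}$, and a map obeying $\cS[t][t']$ obeys $\cS[t+t']$.

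The key point is that, in a thin neighbourhood, all the constraints of a system can be respected at once.

\begin{lem}\label{lem:thin}
For every system $\cS$ and $t\in(0,1]$ there is $\delta>0$ such that every map $h:A\to\Y$ obeying $\cS$, with $C\subset A\subset \X$, has an extension to $N_\delta(A)$ obeying $\cS[t]$.
\end{lem}
\begin{proof}
Let $n$ be the multiplicity, let $M-1$ bound the heights, and put $\tau:=t/n$. Take $\delta\le\tau^2/(4M)$ such that (G3) holds for $M$ and $\eta=\tau$. Define
\[
I_k(x):=\{i:x\in U_i^{k\tau}\},\qquad A_0:=A,\qquad A_k:=A_{k-1}\cup\{x\in N_\delta(A):\#I_k(x)\ge n+1-k\}.
\]
Since some $U_i$ is $\X$, we have $A_n=N_\delta(A)$. Starting from $h_0:=h$, we construct successive extensions $h_k:A_k\to\Y$ obeying $\cS[k\tau]$, for $k=1,\dots,n$.

Suppose that $h_{k-1}$ is given, and let $x\in A_k\setminus A_{k-1}$. Then $\#I_{k-1}(x)\le n+1-k\le\#I_k(x)$, so $I_{k-1}(x)=I_k(x)$. Call this set $J(x)$. If $x,y\in A_k\setminus A_{k-1}$ and $\sfd(x,y)<\tau$, then $J(x)=I_k(x)\subset I_{k-1}(y)=J(y)$, and by symmetry
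\begin{equation}\label{eq:same}
J(x)=J(y).
\end{equation}
For each set $J$ arising in this way, put
\[
P_J:=\{x\in A_k\setminus A_{k-1}:J(x)=J\},\qquad W_J:=\bigcap_{i\in J}U_i^{(k-1)\tau},\qquad\gamma_J:=\min_{i\in J}\gamma_i+(k-1)\tau.
\]
The map $h_{k-1}$ obeys the gauge $\gamma_J$ on $W_J$. For $x\in P_J$ we have $B_\tau(x)\subset W_J$, and so $x\in N_\delta(A\cap W_J)$. By (G3), the restriction of $h_{k-1}$ to $A_{k-1}\cap W_J$ extends to $(A_{k-1}\cap W_J)\cup P_J$ obeying $\gamma_J+\tau$. We use this extension to define $h_k$ on $P_J$.

It remains to show that
\begin{equation}\label{eq:goal}
q(h_k(x),h_k(y))\le(\gamma_i(x,y)+k\tau)\,\sfd(x,y)\qquad\forall i\in I,\ x,y\in A_k\cap U_i^{k\tau}.
\end{equation}
First let $\sfd(x,y)<\tau$. If both points are in $A_{k-1}$, there is nothing to prove. Otherwise one of them lies in some $P_J$. Then $i\in J$, and by \eqref{eq:same} both points lie in $(A_{k-1}\cap W_J)\cup P_J$, which gives \eqref{eq:goal}. Taking $U_i=\X$, we see in particular that $h_k$ is $M$-Lipschitz on pairs at distance less than $\tau$.

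Now let $\sfd(x,y)\ge\tau$. Choose $x'\in A\cap B_\delta(x)$ and $y'\in A\cap B_\delta(y)$, with $x'=x$ if $x\in A$ and $y'=y$ if $y\in A$. Then $x',y'\in U_i$, and by (G2)
\begin{equation}\label{eq:far}
q(h_k(x),h_k(y))\le\gamma_i(x',y')\,\sfd(x',y')+2M\delta\le\gamma_i(x,y)\,\sfd(x,y)+4M\delta.
\end{equation}
Since $4M\delta\le\tau^2\le\tau\,\sfd(x,y)$, this proves \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:glue}
Let $r>0$, and let $u:\X\to\Y$ and $v:N_r(C)\to\Y$ obey a system $\cS$ and agree on $C$. For every $t\in(0,1]$ there are $\beta\in(0,r)$ and a map $w:\X\to\Y$ obeying $\cS[t]$, such that $w=v$ on $N_\beta(C)$ and $w=u$ outside $N_t(C)$.
\end{lem}
\begin{proof}
Let $M\ge1$ bound the heights. Take $\delta\le r\wedge t$ as in Lemma \ref{lem:thin} for the system $\cS[t/2]$ and the parameter $t/2$, and put $\beta:=t\delta/(8M)$. Define $h$ on $A:=N_\beta(C)\cup(\X\setminus N_\delta(C))$ to be $v$ on the first set and $u$ on the second.

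The maps $u,v$ are $M$-Lipschitz and agree on $C$, so $\dY(u,v)\le2M\beta$ on $N_\beta(C)$. If $x,y\in U_i$ lie in different pieces of $A$, then $\sfd(x,y)\ge\delta/2$, and so
\[
q(h(x),h(y))\le q(u(x),u(y))+2M\beta\le(\gamma_i(x,y)+t/2)\,\sfd(x,y).
\]
Thus $h$ obeys $\cS[t/2]$. Since $N_\delta(A)=\X$, Lemma \ref{lem:thin} provides $w$.
\end{proof}

We state the iteration in a form that does not refer to (G3), because it will be used again in Section \ref{sec:normed}.

\begin{lem}\label{lem:iter}
Let $F:\X\to\Y$ be an $L$-Lipschitz extension of $g$. For each open $U\subset\X$, let $\gamma_U$ be a gauge on $U$ of height at most $L$. Assume that:
\begin{itemize}
\item[(A)] for every system $\cT$ made of $(\X,L)$ and of pairs $(U,\gamma_U)$, and every $t\in(0,1]$, the map $g$ has an extension to some $N_r(C)$, $r>0$, obeying $\cT[t]$;
\item[(B)] the statement of Lemma \ref{lem:glue} holds.
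\end{itemize}
Then for every $\ep>0$ there is an $(L+\ep)$-Lipschitz extension $f$ of $g$, equal to $F$ outside $N_\ep(C)$, with the following property. For all $x\in C$ and $r,\xi>0$ there is an open set $U$, with $x\in U\subset B_r(x)$, such that $f$ obeys $\gamma_U+\xi$ on a neighbourhood of $x$.
\end{lem}
\begin{proof}
We may assume $\ep\le1$. Every metric space has a $\sigma$-discrete base \cite[Theorem 4.4.3]{Eng}. So there are families $\cD_1,\cD_2,\dots$, each made of pairwise disjoint open sets, whose union is a base. We list them so that each family occurs infinitely often. Let $\cT_n$ be the system made of $(\X,L)$ and of the pairs $(U,\gamma_U)$ with $U\in\cD_1\cup\dots\cup\cD_n$. Its multiplicity is at most $n+1$.

\medskip
\noindent\textbf{Step 1.} We construct numbers $t_n,\beta_n>0$, systems $\cS_n$, and extensions $f_n:\X\to\Y$ of $g$ obeying $\cS_n$.

Start with $t_0:=\ep/2$, $\beta_0:=1$, $f_0:=F$ and $\cS_0:=\{(\X,L+t_0)\}$. For $n\ge1$ put $t_n:=(t_{n-1}/2)\wedge(\beta_{n-1}/4)$. Once $\beta_n$ is chosen, the system will be
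\begin{equation}\label{eq:Sn}
\cS_n:=\cS_{n-1}[t_n]\cup\{(V_{n,U},\gamma_U+t_n):U\in\cD_n\},\qquad V_{n,U}:=U^{t_n}\cap N_{\beta_n}(C).
\end{equation}
By (A), there is an extension $v_n$ of $g$ to some $N_r(C)$ obeying $\cT_n[t_n]$. Since $t_n\le t_j$ for $j<n$, each member of $\cS_{n-1}$ arises from a member of $\cT_n[t_n]$ by shrinking the set and increasing the gauge. Hence $v_n$ obeys $\cS_{n-1}$. By (B), there are $\beta_n>0$ and a map $f_n$ obeying $\cS_{n-1}[t_n]$, equal to $v_n$ on $N_{\beta_n}(C)$ and to $f_{n-1}$ outside $N_{t_n}(C)$. It obeys the new members in \eqref{eq:Sn} because $v_n$ does.

\medskip
\noindent\textbf{Step 2.} We claim that $f_n$ converges pointwise to an $(L+\ep)$-Lipschitz map $f$, and that
\begin{equation}\label{eq:limit}
f\text{ obeys }\gamma_U+2t_j\text{ on }(V_{j,U})^{2t_{j+1}}\qquad\forall j\ge1,\ U\in\cD_j.
\end{equation}
On $\overline C$ all the $f_n$ coincide, by continuity. At any other point the sequence is eventually constant, because $t_n\to0$. So the limit exists; it equals $g$ on $C$ and $F$ outside $N_\ep(C)$. Both estimates follow from \eqref{eq:Sn} and from $\sum_{n\ge j}t_n\le2t_j$.

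\medskip
\noindent\textbf{Step 3.} We claim that $f$ has the stated local property.

Given $x,r,\xi$, choose $U$ in the base with $x\in U\subset B_r(x)$. Since $U\in\cD_j$ for infinitely many $j$, we can take such a $j$ with $2t_j\le\xi$ and $x\in U^{3t_j}$. From $4t_{j+1}\le(2t_j)\wedge\beta_j$ we get $B_{4t_{j+1}}(x)\subset V_{j,U}$. Thus \eqref{eq:limit} applies on $B_{2t_{j+1}}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $U$ open let $\ell_U:=\Lip(g,C\cap U)$, with the convention $\sup\emptyset=0$. For $x\in C\cap U$ put
\begin{equation}\label{eq:sU}
s_U(x):=\sup_{y\in C\cap U\setminus\{x\}}\frac{\dY(g(x),g(y))}{\sfd(x,y)}.
\end{equation}
If $\Y=\R$, define $a_U(x)$ and $b_U(x)$ in the same way, with numerators $(g(y)-g(x))^+$ and $(g(y)-g(x))^-$. On $U\setminus C$, set all these functions equal to $\ell_U$. According to the case, let $\gamma_U(x,y)$ be $\ell_U$, $s_U(x)$ or $a_U(x)\wedge b_U(y)$.

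The map $g$ obeys every $\gamma_U$, so (A) follows from Lemma \ref{lem:thin} with $A=C$, while (B) is Lemma \ref{lem:glue}. Let $f$ be given by Lemma \ref{lem:iter}. For $x\in C$, $r,\xi>0$ and the corresponding $U\subset B_r(x)$, we obtain
\[
\lip_a(f,x)\le\ell_U+\xi\le\Lip(g,C\cap B_r(x))+\xi.
\]
In case (ii) we also obtain $\lip(f,x)\le s_{B_r(x)}(x)+\xi$. In case (iii) we obtain $\lip^+(f,x)\le a_{B_r(x)}(x)+\xi$ and $\lip^-(f,x)\le b_{B_r(x)}(x)+\xi$, and we recall that $\lip=\lip^+\vee\lip^-$. Letting $r,\xi\to0$ proves (i)--(iii).

In the last assertion, necessity is trivial. For sufficiency, \pE\ supplies both \pEl\ and a first extension $F$ with arbitrarily small loss.
\end{proof}

\section{Application to injective spaces and to spaces with curvature bounds}

Consider the following condition on $(\X,\Y)$: for every $s$-Lipschitz map $h:A\to\Y$ and every $y\in\X\setminus A$,
\begin{equation}\label{eq:balls}
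\bigcap_{x\in A}\overline B\big(h(x),s(x)\sfd(x,y)\big)\ne\emptyset.
\end{equation}
It implies \pW, even with $\eta=0$. Indeed, by Zorn's lemma $h$ has a maximal $s^\ell$-Lipschitz extension. If a point $y$ were missing from its domain, \eqref{eq:balls} applied to this extension would provide an admissible value at $y$, because $s^\ell(y)=\ell\ge s^\ell(x)$ for all $x$.

\begin{lem}\label{lem:balls}
Let $\Y$ be a complete $\CAT(0)$ space, and let $\X$ be a metric space such that
\begin{equation}\label{eq:sturm}
\frac12\sum_{i,j}\lambda_i\lambda_j\,\sfd(x_i,x_j)^2\le\sum_i\lambda_i\,\sfd(x_i,y)^2
\end{equation}
for all $x_1,\dots,x_m,y\in\X$ and all probability vectors $\lambda$. Then \eqref{eq:balls} holds.
\end{lem}
\begin{proof}
By homogeneity, \eqref{eq:sturm} also holds when $\lambda_i\ge0$ and $\sum\lambda_i\le1$. Fix $x_1,\dots,x_m\in A$, and put $v_i:=h(x_i)$, $r_i:=s(x_i)\sfd(x_i,y)$ and $E_t:=\{i:s(x_i)^2>t\}$. We have $\dY(v_i,v_j)\le(s(x_i)\wedge s(x_j))\,\sfd(x_i,x_j)$. Hence, for every probability vector $\lambda$,
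\[
\frac12\sum_{i,j}\lambda_i\lambda_j\dY(v_i,v_j)^2\le\int_0^\infty\frac12\sum_{i,j\in E_t}\lambda_i\lambda_j\sfd(x_i,x_j)^2\,{\rm d}t\le\int_0^\infty\sum_{i\in E_t}\lambda_i\sfd(x_i,y)^2\,{\rm d}t=\sum_i\lambda_ir_i^2.
\]
The barycentre $b$ of $\sum\lambda_i\delta_{v_i}$ satisfies the variance inequality \cite{St03}
\[
\dY(z,b)^2+\sum_i\lambda_i\dY(b,v_i)^2\le\sum_i\lambda_i\dY(z,v_i)^2\qquad\forall z\in\Y.
\]
Taking $z=v_j$ and averaging with weights $\lambda_j$, we deduce that
\begin{equation}\label{eq:bary}
\sum_i\lambda_i\big(\dY(b,v_i)^2-r_i^2\big)\le0.
\end{equation}
Let $Q$ be the set of $p\in\R^m$ for which some $v\in\Y$ satisfies $p_i\ge\dY(v,v_i)^2-r_i^2$ for all $i$. It is convex, because squared distances are convex along geodesics. If $Q$ missed $(-\infty,\theta)^m$ for some $\theta>0$, separation would give a probability vector $\lambda$ with $\lambda\cdot p\ge\theta$ on $Q$, contradicting \eqref{eq:bary}.

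Thus the closed balls with centre $h(x)$ and radius $(s(x)^2\sfd(x,y)^2+\theta)^{1/2}$, for $x\in A$ and $\theta>0$, have the finite intersection property. In a complete $\CAT(0)$ space, closed bounded convex sets with this property have a common point (see \cite{LS,AKP}). This gives \eqref{eq:balls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
We use the Lang--Schroeder--Sturm inequalities (\cite{LS,St99}; see \cite[Section 3]{Yok} for length spaces). They state that $\CBB(0)$ spaces satisfy \eqref{eq:sturm}, and that in $\CBB(-1)$ spaces
\begin{equation}\label{eq:cosh}
\sum_{i,j}\mu_i\mu_j\cosh\sfd(x_i,x_j)\le\Big(\sum_i\mu_i\cosh\sfd(x_i,y)\Big)^2\qquad\text{whenever }\mu_i\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 1.} We prove the assertions about \pW.

For $\CBB(0)$ domains and $\CAT(0)$ targets, apply Lemma \ref{lem:balls}. An injective space is hyperconvex \cite{AP}: closed balls $\overline B(v_i,r_i)$ have a common point whenever $\dY(v_i,v_j)\le r_i+r_j$ for all $i,j$. This gives \eqref{eq:balls}, since
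\[
\dY(h(x),h(x'))\le(s(x)\wedge s(x'))\,\sfd(x,x')\le s(x)\sfd(x,y)+s(x')\sfd(x',y).
\]

\medskip
\noindent\textbf{Step 2.} We claim that \pWl\ holds if $\X$ is $\CBB(-1)$ and $\Y$ is complete and $\CAT(0)$.

Let $\varphi(t):=\sqrt{2\log\cosh t}$. This function is increasing, while $\varphi(t)^2/t^2=2\int_0^1t^{-1}\tanh(t\tau)\,{\rm d}\tau$ is decreasing and tends to $1$ as $t\to0$. Hence $\varphi\circ\sfd$ is a distance, and $\varphi\circ\sfd\le\sfd$. Take $\mu_i=\lambda_i/\cosh\sfd(x_i,y)$ in \eqref{eq:cosh}. By Jensen's inequality,
\[
\sum_{i,j}\lambda_i\lambda_j\log\frac{\cosh\sfd(x_i,x_j)}{\cosh\sfd(x_i,y)\cosh\sfd(x_j,y)}\le0,
\]
which says that $\varphi\circ\sfd$ satisfies \eqref{eq:sturm}.

Fix $M>0$ and $\eta\in(0,1]$. Let $s:A\to[0,\ell]$ with $\ell\le M$, let $h:A\to\Y$ be $s$-Lipschitz, and write $\sigma:=s^\ell$. Suppose that $u$ extends $h$ to a subset of $N_\delta(A)$ and is $(M+2)$-Lipschitz on pairs at distance less than $\delta$. Then, for any target, the argument for \eqref{eq:far} gives
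\begin{equation}\label{eq:far2}
\dY(u(x),u(y))\le\sigma(x)\sfd(x,y)+4(M+2)\delta\qquad\text{for all $x,y$ in the domain of $u$}.
\end{equation}
Choose $\rho>0$ such that $(c+\eta)\varphi(t)\ge(c+\eta/2)t$ for $c\in[0,M]$ and $t\in[0,2\rho]$, and put $\delta:=\eta\rho/(8(M+2))$. Consider the extensions $u:A'\to\Y$ of $h$, with $A'\subset N_\delta(A)$, such that
\begin{equation}\label{eq:inv}
\dY(u(x),u(y))\le(\sigma(x)+\eta)\,\varphi(\sfd(x,y))
\end{equation}
whenever $x,y\in A'$ and $\sfd(x,y)<\rho$. The map $h$ is one of them, so there is a maximal one $u$.

For $\sfd(x,y)\ge\rho$, \eqref{eq:far2} gives $\dY(u(x),u(y))\le(\sigma(x)+\eta/2)\sfd(x,y)$. Therefore $u$ is $(\sigma+\eta)$-Lipschitz, and \eqref{eq:inv} holds whenever $\sfd(x,y)\le2\rho$. If there were $y\in N_\delta(A)\setminus A'$, we could apply Lemma \ref{lem:balls} in $(\X,\varphi\circ\sfd)$ to the restriction of $u$ to $A'\cap B_\rho(y)$. Since $\sigma(y)=\ell$, this would extend $u$ to $y$ preserving \eqref{eq:inv} at distances less than $\rho$. Hence $A'=N_\delta(A)$.

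\medskip
\noindent\textbf{Step 3.} We prove \pWl\ for arbitrary $\kappa,\kappa'$.

The property is invariant under rescaling either distance, so we may assume that $\X$ is $\CBB(-1)$ and $\Y$ is $\CAT(1)$. The Euclidean cone $\Z$ over $\Y$, with distance
\[
\sfd_\Z((a,p),(a',p'))^2=(a-a')^2+4aa'\sin^2\big(\tfrac12(\dY(p,p')\wedge\pi)\big),
\]
is complete and $\CAT(0)$ \cite[I.5.9 and II.3.14]{BH}. The map $p\mapsto(1,p)$ is $1$-Lipschitz. With the notation of Step 2, the map $(1,h)$ thus has a $(\sigma+\eta)$-Lipschitz extension $\tilde u:N_\delta(A)\to\Z$.

By the formula for $\sfd_\Z$, there is $\theta=\theta(M,\eta)\in(0,1)$ such that
\[
\dY(p,p')\le\Big(1+\frac\eta{M+1}\Big)\sfd_\Z((a,p),(a',p'))\qquad\text{if }a,a'\ge1-\theta\text{ and }\sfd_\Z((a,p),(a',p'))\le\theta.
\]
Put $\rho':=\theta/(M+1)$ and decrease $\delta$ so that $4(M+2)\delta\le\eta\rho'$. The radial coordinate of $\tilde u$ is then at least $1-\theta$, so its $\Y$-component $u$ is well defined and extends $h$. We have $\dY(u(x),u(y))\le(\sigma(x)+2\eta)\sfd(x,y)$ for $\sfd(x,y)<\rho'$ by the choice of $\theta$, and for all other pairs by \eqref{eq:far2}. As $\eta$ is arbitrary, \pWl\ follows.
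\end{proof}

\section{Application to normed targets}\label{sec:normed}

When $\Y$ is normed, convex combinations can take the place of (G3).

\begin{lem}\label{lem:convex}
Let $\Y$ be normed, and consider gauges of type {\rm(i)} or {\rm(ii)}, without assuming {\rm(G3)}. Then condition {\rm(B)} of Lemma \ref{lem:iter} holds. Condition {\rm(A)} holds as well, provided that:
\begin{itemize}
\item[-] $\gamma_V\le\gamma_U$ on $V\times V$ whenever $V\subset U$;
\item[-] for every open $U$ and $\eta>0$, some map $U\to\Y$ agrees with $g$ on $C\cap U$ and obeys $\gamma_U+\eta$.
\end{itemize}
\end{lem}
\begin{proof}
For (B), let $M$ bound the heights, put $\delta:=r\wedge t$, and choose $\beta\in(0,\delta)$ with $2M\le t\log(\delta/\beta)$. Define
\[
\chi(x):=0\vee\frac{\log(\delta/\sfd(x,C))}{\log(\delta/\beta)}\wedge1,\qquad w:=\chi v+(1-\chi)u,
\]
where $\chi=1$ on $\overline C$ and terms with coefficient zero are omitted. Suppose that $\sfd(x,C)\le\sfd(y,C)$. Then
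\[
w(x)-w(y)=\chi(y)(v(x)-v(y))+(1-\chi(y))(u(x)-u(y))+(\chi(x)-\chi(y))(v(x)-u(x)).
\]
We have $\|v-u\|\le2M\sfd(\cdot,C)$ on $N_r(C)$, and $|\chi(x)-\chi(y)|\,\sfd(x,C)\le\sfd(x,y)/\log(\delta/\beta)$. So the last term has norm at most $t\,\sfd(x,y)$. If $x,y\in U_i$, the sum of the first two terms has norm at most $(\gamma_i(x,y)\wedge\gamma_i(y,x))\sfd(x,y)$. Hence $w$ obeys $\cS[t]$.

For (A), let $\cT=(U_i,\gamma_i)_{i\in I}$ have multiplicity $n$, and put $M:=L+1$ and $r:=t^2/(32nM)$. For each open $U$, fix a map $f_U$ as in the assumption with $\eta=t/2$. The assumption also shows that $g$ obeys every $\gamma_U$. For $x\in N_r(C)$ and $\rho\in(t/2,t)$ define
\[
U(x,\rho):=\bigcap\{U_i:\sfd(x,\X\setminus U_i)>\rho\},\qquad v(x):=\frac2t\int_{t/2}^tf_{U(x,\rho)}(x)\,{\rm d}\rho.
\]
The set $U(x,\rho)$ is open and contains $B_{t/2}(x)$. The integrand is a step function, and $v=g$ on $C$.

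Let $x,y\in U_i^t\cap N_r(C)$, so that $U(x,\rho),U(y,\rho)\subset U_i$. When these two sets coincide,
\[
\|f_{U(x,\rho)}(x)-f_{U(y,\rho)}(y)\|\le(\gamma_i(x,y)+t/2)\,\sfd(x,y).
\]
At most $2n$ of the sets $U_j$ contain $x$ or $y$, so $U(x,\rho)\neq U(y,\rho)$ only for $\rho$ in a set of measure at most $2n\,\sfd(x,y)$. For such $\rho$, pass to points of $C$ within distance $r$ of $x$ and $y$, as in \eqref{eq:far}. This bounds the left hand side by $\gamma_i(x,y)\sfd(x,y)+4Mr$. Integrating,
\[
\|v(x)-v(y)\|\le\big(\gamma_i(x,y)+t/2+16nMr/t\big)\sfd(x,y)=(\gamma_i(x,y)+t)\,\sfd(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normed}]
For (i), apply Lemmas \ref{lem:convex} and \ref{lem:iter} to the constant gauges $\gamma_U:=e_U\le L$. The first assertion of (ii) follows, since in that setting $e(g,x)\le K\,\lip_a(g,x)$.

For the second assertion, apply the same lemmas with $48KL$ in place of $L$ and with $\gamma_U(x,y):=48Ks_U(x)$, where $s_U$ is as in \eqref{eq:sU}. The conclusion then follows as in the proof of Theorem \ref{thm:main}. The local extensions required by Lemma \ref{lem:convex} are provided by the following claim.

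\smallskip
\emph{If $A\subset C$, $s:A\to[0,\ell]$ and $\eta>0$, every $s$-Lipschitz map $h:A\to\Y$ has a $48K(s^\ell+\eta)$-Lipschitz extension to $\X$.}
\smallskip

We may assume $A\neq\emptyset$. After adding $\eta$ to $s$ and $\ell$ and rescaling, it suffices to find a $48Ks^\ell$-Lipschitz extension when $\ell=1$ and $\inf s>0$. Let $A_k:=\{s\le2^{-k}\}$, and let $m$ be the last index with $A_m\ne\emptyset$. For $0\le k\le m$ let $u_k$ be a $K2^{-k}$-Lipschitz extension of $h|_{A_k}$. Consider the $2^{-k}$-Lipschitz functions
\[
\phi_k:=2^{-k}\sfd(\cdot,A_k),\qquad\psi_k:=\min_{k\le j\le m}\phi_j.
\]
For $x\in A_j$, $x'\in A_k$ and $y\in\X$ we have $\|h(x)-h(x')\|\le2^{-j}\sfd(x,y)+2^{-k}\sfd(x',y)$. Therefore
\begin{equation}\label{eq:ujuk}
\|u_j-u_k\|\le2K(\phi_j+\phi_k)\qquad\text{on }\X.
\end{equation}
For $a,b\ge0$ put $\Theta(a,b):=0\vee\big(4-\frac{6a}{a+b}\big)\wedge1$, with $\Theta(0,0):=1$. Then $\Theta=1$ if $a\le b$, $\Theta=0$ if $a>2b$, and
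\begin{equation}\label{eq:Theta}
(a+b)\,|\Theta(a,b)-\Theta(a',b')|\le6\big(|a-a'|\vee|b-b'|\big).
\end{equation}
Define $w_m:=u_m$ and $w_k:=\theta_ku_k+(1-\theta_k)w_{k+1}$, where $\theta_k:=\Theta(\phi_k,\psi_{k+1})$.

If $\theta_k(y)>0$ then $\phi_k(y)\le2\psi_k(y)$, and if $\theta_k(y)<1$ then $\psi_k(y)=\psi_{k+1}(y)$. By downward induction, $w_k(y)$ is thus a convex combination of values $u_j(y)$ with $\phi_j(y)\le2\psi_k(y)$. So \eqref{eq:ujuk} gives $\|u_k-w_{k+1}\|\le4K(\phi_k+\psi_{k+1})$. Together with \eqref{eq:Theta}, this yields
\[
\Lip(w_k)\le\big(K2^{-k}\vee\Lip(w_{k+1})\big)+24K2^{-k},
\]
and hence $\Lip(w_k)\le48K2^{-k}$. Finally, let $x\in A$ and let $k$ be the last index with $x\in A_k$, so that $2^{-k}<2s(x)$. By \eqref{eq:ujuk}, for every $y\in\X$,
\[
\|w_0(y)-h(x)\|\le2K(2\psi_0(y)+\phi_k(y))+\|u_k(y)-u_k(x)\|\le7K2^{-k}\sfd(x,y)\le14Ks(x)\sfd(x,y).
\]
Thus $w_0$ extends $h$ and proves the claim.
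\end{proof}

\section{The obstruction to preserving the slope}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\X$ be a normed space and $\Z$ a metric space. A \emph{bad configuration} consists of distinct points $p_1,\dots,p_m\in\X\setminus\{0\}$, points $v_i\in\Z$, and numbers $s_i\ge0$ and $c>0$, such that $\sfd_\Z(v_i,v_j)\le s_i\|p_i-p_j\|$ for all $i,j$ and
\begin{equation}\label{eq:bad}
\text{for every $z\in\Z$ there is $i$ with }\sfd_\Z(z,v_i)>(s_i+c)\|p_i\|.
\end{equation}

\medskip
\noindent\textbf{Step 1.} We claim that a bad configuration, repeated at all scales, produces a Lipschitz map with no slope-preserving extension.

Let $r_n:=2^{-n^2}$ for $n\ge n_0$, so that $\sum_{k>n}r_k=o(r_n)$. For a sequence $\omega=(\omega_n)_{n\ge n_0}$ in $\{1,\dots,m\}$ put $x_\omega:=\sum_nr_np_{\omega_n}$. These points form a compact set $C$. We consider two targets:
\begin{itemize}
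\item[-] if $\Z$ is normed, $\Y:=\Z$ and $g(x_\omega):=\sum_nr_nv_{\omega_n}$;
\item[-] if $\Z$ is compact, $\Y:=\prod_{n\ge n_0}\Z$ with distance $\sup_nr_n\sfd_\Z(z_n,z_n')$, and $g(x_\omega):=(v_{\omega_n})_n$.
\end{itemize}
If $\omega$ and $\omega'$ first differ at the index $n$, then
\[
\|x_\omega-x_{\omega'}\|=r_n\big(\|p_{\omega_n}-p_{\omega_n'}\|+o(1)\big),\qquad
\dY(g(x_\omega),g(x_{\omega'}))\le r_n\big(\sfd_\Z(v_{\omega_n},v_{\omega'_n})+o(1)\big),
\]
with errors tending to $0$ as $n\to\infty$, uniformly in $\omega,\omega'$. So, for $n_0$ large, $\omega\mapsto x_\omega$ is injective, $g$ is well defined and Lipschitz, and
\[
\lip(g,x_\omega)\le\limsup_ns_{\omega_n}\qquad\text{for every }\omega.
\]

Let $f:\X\to\Y$ be any extension of $g$. We choose $\omega$ recursively. Given $\omega_k$ for $k<n$, put $y_n:=\sum_{k<n}r_kp_{\omega_k}$. In the first case let $z_n:=r_n^{-1}\big(f(y_n)-\sum_{k<n}r_kv_{\omega_k}\big)$. In the second, let $z_n$ be the $n$-th coordinate of $f(y_n)$. Take as $\omega_n$ an index given by \eqref{eq:bad} for $z=z_n$. Then
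\[
\|y_n-x_\omega\|=r_n\big(\|p_{\omega_n}\|+o(1)\big),\qquad\dY(f(y_n),f(x_\omega))\ge r_n\big((s_{\omega_n}+c)\|p_{\omega_n}\|-o(1)\big).
\]
Hence $\lip(f,x_\omega)\ge\limsup_n s_{\omega_n}+c\ge\lip(g,x_\omega)+c$.

\medskip
\noindent\textbf{Step 2.} We prove (i).

Let $\X=\R$, let $\Z=\R/5\mathbb Z$ be the circle of length $5$, and take
\[
(p_i)=(-\tfrac32,-\tfrac12,\tfrac12),\qquad(v_i)=(0,1,3),\qquad(s_i)=(1,2,2).
\]
The inequalities $\sfd_\Z(v_i,v_j)\le s_i|p_i-p_j|$ hold. The balls $\overline B(1,1)$ and $\overline B(3,1)$ meet only at the point $2$, which is not in $\overline B(0,\frac32)$. By compactness \eqref{eq:bad} holds for some $c>0$, and Step 1 applies.

The product $\Y$ is compact, and it is geodesic, as one sees by moving all coordinates at constant speed. So $(\R,\Y)$ has \pE: extend a given map to the closure of its domain, then by geodesics on the bounded gaps and by constants on the unbounded ones.

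\medskip
\noindent\textbf{Step 3.} We prove (ii).

Property \pW\ is sufficient by Theorem \ref{thm:main}. If it fails, then \eqref{eq:balls} fails for some $h$, $s$ and $y$. The balls $\overline B(h(x),(s(x)+c)\|x-y\|)$, with $x\in A$ and $c>0$, then have empty intersection. They are weak$^*$ compact, so finitely many of them, with a common $c$, already have empty intersection. The corresponding $p_i:=x_i-y$, $v_i:=h(x_i)$ and $s_i:=s(x_i)$ form a bad configuration, and Step 1 applies with $\Z=\Y$.
\end{proof}

\end{document}
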